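\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cv}{\chi_{\mathrm{vec}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\title{Short proofs of two bounds on sums of squares of eigenvalues of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we simplify the proof of a theorem of Coutinho, Spier and Zhang, conjectured by Wocjan, Elphick and Anekstein: for a graph with $m$ edges, the squares of the adjacency eigenvalues of either sign add up to at least $2m/\cv$. The proof consists of summing one scalar inequality over all pairs of vertices.

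The same authors obtained two approximate forms of the Bollob\'as--Nikiforov conjecture, which has since been settled by Coutinho, Liu, Spier, Tang and Zhang. We also give a short proof of the exact inequality, and hence of both approximate forms, by exhibiting a matrix whose Cholesky factor is nonnegative.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph with $n$ vertices and $m$ edges, whose adjacency matrix $A$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Put $s^+=\sum_{\lambda_i>0}\lambda_i^2$ and $s^-=\sum_{\lambda_i<0}\lambda_i^2$, so that $s^++s^-=2m$.

The vector chromatic number of Karger, Motwani and Sudan \cite{KMS} limits how uneven this split can be. If $G$ has an edge, then $\cv(G)$ is the least number $1+t$, with $t>0$, for which there are unit vectors $u_1,\dots,u_n$ satisfying
\begin{equation}\label{eq:coloring}
\langle u_i,u_j\rangle\le-\frac1t\qquad\text{for every edge }ij.
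\end{equation}
If $G$ has no edges, then $\cv(G)=1$. Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 1]{CSZ}}]\label{thm:WEA}
Every graph $G$ satisfies
\[
\min\{s^+,s^-\}\ge\frac{2m}{\cv(G)}.
\]
\end{theorem}

Ando and Lin \cite{AL} proved this bound for the chromatic number, and Guo and Spiro \cite{GS} for the fractional chromatic number. Wocjan, Elphick and Anekstein \cite{WEA} asked for the version above, using definition \eqref{eq:coloring}. It was proved by Coutinho and Spier \cite{CS}, and the proof was shortened by Coutinho, Spier and Zhang \cite{CSZ}. The latter is the simplest earlier proof we know. It shows that an auxiliary semidefinite program has value $\cv(G)$, deduces an inequality for doubly nonnegative matrices, converts this into a strengthened Cauchy--Schwarz inequality, and applies the result to the positive part of $A$. Our proof needs none of these three intermediate statements.

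The other two main theorems of \cite{CSZ} approximate the next inequality, in which $\omega=\omega(G)$ is the clique number.

\begin{theorem}[\cite{CLSTZ}]\label{thm:BN}
Every non-complete graph $G$ satisfies
\[
\lambda_1^2+\lambda_2^2\le\left(1-\frac1{\omega}\right)2m.
\]
\end{theorem}

This was conjectured by Bollob\'as and Nikiforov \cite{BN}, after Nikiforov \cite{Nik} had proved it without the term $\lambda_2^2$. Lin, Ning and Wu \cite{LNW} treated triangle-free graphs, and Zhang \cite{Zhang} treated regular graphs. Theorems 3 and 4 of \cite{CSZ} give the bound with $\omega$ replaced by $\frac{2\pi^2}{\pi^2+4}\,\omega$ and by $\omega+50\omega^{5/6}$, using Fourier series and a clustering argument respectively. Both follow at once from Theorem~\ref{thm:BN}.

Coutinho, Liu, Spier, Tang and Zhang \cite{CLSTZ} recently proved the full conjecture. As recorded in \cite{ZY}, they show that if $X$ is the Gram matrix of vectors in a half-plane, then
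\begin{equation}\label{eq:M}
M(X)=X\circ X+\sum_{i<j,\ X_{ij}<0}X_{ij}^2\,(e_i-e_j)(e_i-e_j)^\T
\end{equation}
is completely positive. We give a short proof of Theorem~\ref{thm:BN} that does not assume this result.

\subsection{Proof Strategy}

For Theorem~\ref{thm:WEA}, split $A=P-N$ into its positive and negative parts, as in \cite{AL}. We keep the idea of squaring the entries of $P$ from \cite{CS}, and we test against the vectors $u_i$ as is done for Hoffman-type bounds in \cite{Bilu,WEA}. The shortcut is to look at $P+tN$. This matrix equals $(1+t)P$ away from the edges, and its squared norm is $s^++t^2s^-$.

For Theorem~\ref{thm:BN}, we follow the plan of \cite{CSZ,CLSTZ}: take the rank two part $X$ of $A$, correct $X\circ X$ to a completely positive matrix, and apply the Motzkin--Straus inequality. Our correction has at most one rank one term per vertex, where \eqref{eq:M} has one per obtuse pair. With this choice, Cholesky elimination is itself the nonnegative factorization, and no entry of the factor has to be computed.

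We have not had access to the text of \cite{CLSTZ} and quote its statements from \cite{ZY}, so we make no detailed comparison with its proof. To our recollection it also uses truncated squares, total nonnegativity and an elimination step, and we claim no credit for bringing these tools to the problem.

\subsection{Organization}

Sections~\ref{sec:WEA} and~\ref{sec:BN} prove Theorems~\ref{thm:WEA} and~\ref{thm:BN}, and are independent of each other. Section~\ref{sec:final} returns to the matrix \eqref{eq:M}.

\subsection{Quick reference for notation}

\begin{enumerate}
\item $J$ is the all-ones matrix, $e_1,\dots,e_n$ is the standard basis, $\delta_{ij}$ is the Kronecker delta, and $x_+^2$ means $(\max\{x,0\})^2$.
\item For real symmetric matrices, $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$ and $\norm X^2=\langle X,X\rangle$. Sums over $i,j$ run over ordered pairs, including $i=j$.
\item $X\circ Y$ is the entrywise product, and $X\succeq0$ means that $X$ is symmetric positive semidefinite.
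\item A matrix is \emph{completely positive} if it is a sum of matrices $xx^\T$ with $x\ge0$ entrywise. A rectangular matrix is \emph{totally nonnegative} if all its minors are nonnegative.
\end{enumerate}

\section{The Wocjan--Elphick--Anekstein inequality}\label{sec:WEA}

\begin{proof}[Proof of Theorem~\ref{thm:WEA}]
Assume $m>0$, put $t=\cv(G)-1$, and take unit vectors as in \eqref{eq:coloring}. By the spectral theorem, $A=P-N$ with $P,N\succeq0$, $\langle P,N\rangle=0$, $\norm P^2=s^+$ and $\norm N^2=s^-$. For all $i,j$,
\begin{equation}\label{eq:key}
(1+t)\bigl(1+t\langle u_i,u_j\rangle\bigr)P_{ij}^2\le(P_{ij}+tN_{ij})^2.
\end{equation}
Indeed, if $ij$ is an edge, the left side is at most $0$. Otherwise $N_{ij}=P_{ij}$, and \eqref{eq:key} follows from $\langle u_i,u_j\rangle\le1$.

Writing $P_{ij}=\langle p_i,p_j\rangle$, we have $\sum_{i,j}\langle u_i,u_j\rangle P_{ij}^2=\norm{\sum_iu_i\otimes p_i\otimes p_i}^2\ge0$. So summing \eqref{eq:key} gives
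\begin{equation}\label{eq:summed}
(1+t)s^+\le\norm{P+tN}^2=s^++t^2s^-.
\end{equation}
Thus $s^+\le ts^-$, that is, $2m\le\cv(G)\,s^-$. Exchanging $P$ and $N$ gives $2m\le\cv(G)\,s^+$.
\end{proof}

The rest of this section consists of two comments, neither of which is needed for the proof.

First, \cite{CSZ} presents $\cv(G)$ in its standard dual form (see \cite{Galtman,WEA}): the maximum of $\langle J,Z\rangle$ over entrywise nonnegative $Z\succeq0$ of trace one that vanish at pairs of distinct nonadjacent vertices. A reader who takes this maximum as the definition of $1+t$ can reach \eqref{eq:summed} without duality. As in \cite{CS}, form $Z$ by adding $P_{ij}^2(e_i-e_j)(e_i-e_j)^\T$ to $P\circ P$ for every nonadjacent pair $i<j$. Then $Z/\tr Z$ is feasible, so
\[
(1+t)s^+=(1+t)\langle J,Z\rangle\le(1+t)^2\tr Z=\sum_{i,j:\,A_{ij}=0}(P_{ij}+tN_{ij})^2\le\norm{P+tN}^2.
\]

Second, the proof of $\norm P^2\le t\norm N^2$ used only that $A$ is symmetric and vanishes away from the edges. It therefore allows arbitrary real edge weights. This covers the signed version of Theorem~\ref{thm:WEA} in \cite{CSZ}, and the strengthened Cauchy--Schwarz inequality becomes a consequence.

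\begin{corollary}[{\cite[Lemma 2]{CSZ}}]
Let $X\succeq0$, let $Y$ be symmetric with zero diagonal, and let $G$ be the graph of pairs $ij$ with $X_{ij}Y_{ij}\ne0$. Then
\[
\langle X,Y\rangle^2\le\left(1-\frac1{\cv(G)}\right)\norm X^2\norm Y^2.
\]
\end{corollary}

\begin{proof}
Changing the sign of $Y$ if necessary, assume $\langle X,Y\rangle\ge0$. Split $A\circ Y=P-N$ as above. Then $\langle X,Y\rangle=\langle X,P-N\rangle\le\langle X,P\rangle\le\norm X\norm P$, and the weighted theorem gives $\norm P^2\le(1-1/\cv(G))\norm{A\circ Y}^2$. Finally, $\norm{A\circ Y}\le\norm Y$.
\end{proof}

\section{The Bollob\'as--Nikiforov inequality}\label{sec:BN}

The Motzkin--Straus inequality \cite{MS} states that $x^\T Ax\le(1-1/\omega)\,x^\T Jx$ for all $x\ge0$. By linearity, every completely positive $Z$ satisfies
\begin{equation}\label{eq:MS}
\langle A,Z\rangle\le\left(1-\frac1\omega\right)\langle J,Z\rangle.
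\end{equation}
We will derive from it the following rank two version.

\begin{lemma}\label{lem:plane}
Let $a,b\in\R^n$ with $a\ge0$, and let $X=aa^\T+bb^\T$. Then
\[
\sum_{i,j}A_{ij}(X_{ij})_+^2\le\left(1-\frac1\omega\right)\norm X^2.
\]
\end{lemma}

The step from here to eigenvalues is the one used in \cite{CSZ}.

\begin{proof}[Proof of Theorem~\ref{thm:BN}]
Since $G$ has two nonadjacent vertices, interlacing gives $\lambda_2\ge0$. Choose orthonormal eigenvectors $v_1,v_2$ for $\lambda_1,\lambda_2$, with $v_1\ge0$ by the Perron--Frobenius theorem. The matrix $X=\lambda_1v_1v_1^\T+\lambda_2v_2v_2^\T$ satisfies $\langle A,X\rangle=\norm X^2=\lambda_1^2+\lambda_2^2$. By Cauchy--Schwarz and Lemma~\ref{lem:plane},
\[
\norm X^4\le\Bigl(\sum_{i,j}A_{ij}(X_{ij})_+\Bigr)^2\le2m\sum_{i,j}A_{ij}(X_{ij})_+^2\le2m\left(1-\frac1\omega\right)\norm X^2.\qedhere
\]
\end{proof}

\subsection{Totally nonnegative matrices}

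We need two facts. The first is classical (see \cite{Karlin}), and we include a proof.

\begin{lemma}\label{lem:spline}
If $x_1\le\dots\le x_k$ and $y_1\le\dots\le y_n$, then the matrix with entries $(x_i-y_j)_+^2$ is totally nonnegative.
\end{lemma}

\begin{proof}
Adding a row to the next row preserves total nonnegativity, since each minor either stays the same or increases by another minor. Hence so does replacing the rows by their partial sums. Doing this three times to a large identity matrix gives the matrix with $(p,q)$ entry $\binom{p-q+2}{2}$ for $p\ge q$, and $0$ for $p<q$. After a common translation, all $x_i$ and $y_j$ are positive. Select the rows $\lceil Rx_i\rceil$ and the columns $\lceil Ry_j\rceil$, noting that a minor with a repeated index is zero. Multiply by $2/R^2$ and let $R\to\infty$.
\end{proof}

The second adapts the familiar fact that Gaussian elimination preserves total nonnegativity (see \cite{Cryer}). We allow a nonnegative diagonal to be added.

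\begin{lemma}\label{lem:cholesky}
Let $Z\succeq0$ be an $n\times n$ matrix whose first $k$ rows span its row space. Suppose that
\[
Z_{ij}=T_{ij}+d_i\delta_{ij}\qquad(i\le k,\ j\le n),
\]
where the $k\times n$ matrix $T$ is totally nonnegative and all $d_i\ge0$. Then $Z$ is completely positive.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $Z=0$. If $Z_{11}=0$, then the first row and column of $Z$ vanish, and we delete them. So let $Z_{11}>0$. We may assume $d_1=0$: adding $d_1$ to $T_{11}$ increases each minor through that corner by $d_1$ times a smaller minor.

Let $x=Ze_1/\sqrt{Z_{11}}$, which is nonnegative. The matrix $Z-xx^\T$ has zero first row and column, and is positive semidefinite, being a Schur complement. Its rows are the images of the rows of $Z$ under a linear map that kills the first row, so rows $2,\dots,k$ span its row space. Their entries in the columns $j\ge2$ are $T'_{ij}+d_i\delta_{ij}$, where
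\[
T'_{ij}=T_{ij}-\frac{T_{i1}T_{1j}}{T_{11}}.
\]
The minor of $T'$ on rows $\alpha$ and columns $\beta$ equals the minor of $T$ on rows $\{1\}\cup\alpha$ and columns $\{1\}\cup\beta$, divided by $T_{11}$. Thus $T'$ is totally nonnegative, and $Z-xx^\T$ is completely positive by induction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:plane}}\label{sec:plane}

By continuity, assume all $a_i>0$. Call $y_i=b_i/a_i$ the \emph{slope} of vertex $i$, so that $X_{ij}=a_ia_j(1+y_iy_j)$. We may also assume that there are three \emph{special} vertices, which have distinct negative slopes and nonnegative rows in $X$. Indeed, we can add three isolated vertices with $a_i=\varepsilon$ and slopes $-\varepsilon,-2\varepsilon,-3\varepsilon$, and let $\varepsilon\to0^+$ at the end. Number the vertices so that
\[
y_1\le\dots\le y_k<0\le y_{k+1}\le\dots\le y_n.
\]

For $i\le k$, put
\[
d_i=\sum_{j:\,X_{ij}<0}X_{ij}^2,\qquad z_i=\sum_{j:\,X_{ij}<0}X_{ij}^2\,(e_i-e_j).
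\]
Only indices $j>k$ occur in these sums. So $z_i$ agrees with $d_ie_i$ in the first $k$ coordinates, is nonpositive in the others, and has coordinate sum zero. Define
\begin{equation}\label{eq:Z}
Z=X\circ X+\sum_{i\le k,\ d_i>0}\frac{z_iz_i^\T}{d_i}.
\end{equation}
Then $Z\succeq0$ by the Schur product theorem, $\langle J,Z\rangle=\norm X^2$, and
\begin{equation}\label{eq:columns}
Ze_i=(X\circ X)e_i+z_i\qquad(i\le k).
\end{equation}

We check the hypotheses of Lemma~\ref{lem:cholesky}. Entry by entry, \eqref{eq:columns} reads
\begin{equation}\label{eq:entries}
Z_{ij}=(X_{ij})_+^2+d_i\delta_{ij}=b_i^2a_j^2\left(-\frac1{y_i}-y_j\right)_+^2+d_i\delta_{ij}\qquad(i\le k).
\end{equation}
As $-1/y_1\le\dots\le-1/y_k$, the first terms form a totally nonnegative matrix, by Lemma~\ref{lem:spline} and positive scaling of rows and columns. Next, for every $i$,
\[
(X\circ X)e_i=a_i^2\,(a\circ a+2y_i\,a\circ b+y_i^2\,b\circ b).
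\]
The special vertices have $z_i=0$ and distinct slopes, so by the Vandermonde determinant their three columns in $Z$ span the column space of $X\circ X$. By \eqref{eq:columns}, the span of the first $k$ columns of $Z$ then contains every $z_i$, and hence every column of $Z$. Since $Z$ is symmetric, Lemma~\ref{lem:cholesky} applies and $Z$ is completely positive.

Finally, $Z_{ij}\ge(X_{ij})_+^2$ for all $i,j$. This follows from \eqref{eq:entries} if $\min\{i,j\}\le k$, and from the signs in \eqref{eq:Z} otherwise. By \eqref{eq:MS},
\[
\sum_{i,j}A_{ij}(X_{ij})_+^2\le\langle A,Z\rangle\le\left(1-\frac1\omega\right)\langle J,Z\rangle=\left(1-\frac1\omega\right)\norm X^2,
\]
as required.\qed

\section{Final remarks}\label{sec:final}

The matrix $Z$ also yields the complete positivity of $M(X)$ proved in \cite{CLSTZ}. In the setting of Subsection~\ref{sec:plane},
\[
M(X)=Z+\sum_{k<i<j}(Z_{ij}-X_{ij}^2)(e_i-e_j)(e_i-e_j)^\T,
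\]
because the two sides have the same off-diagonal entries and the same row sums. It is known that adding $\mu(e_i-e_j)(e_i-e_j)^\T$ with $0\le\mu\le Z_{ij}$ preserves complete positivity. To see this, take a factor $x\ge0$ with $x_ix_j>0$, and move the whole mass $x_i+x_j$ to $i$ or to $j$ with probabilities proportional to $x_i$ and $x_j$. The resulting vector has second moment $xx^\T+x_ix_j(e_i-e_j)(e_i-e_j)^\T$. Summing over the factors gives the case $\mu=Z_{ij}$, and convexity gives the rest. The assumptions made by continuity can be dropped, since complete positivity passes to principal submatrices and to limits.

The argument of Section~\ref{sec:BN} depends on ordering the vectors of a half-plane by slope. We do not know a substitute for this ordering in rank three, which would be needed to bring $\lambda_3$ into the same argument.

\begin{thebibliography}{99}

\bibitem{AL} T. Ando and M. Lin. Proof of a conjectured lower bound on the chromatic number of a graph. \emph{Linear Algebra Appl.} 485 (2015), 480--484.

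\bibitem{Bilu} Y. Bilu. Tales of Hoffman: three extensions of Hoffman's bound on the graph chromatic number. \emph{J. Combin. Theory Ser. B} 96 (2006), 608--613.

\bibitem{BN} B. Bollob\'as and V. Nikiforov. Cliques and the spectral radius. \emph{J. Combin. Theory Ser. B} 97 (2007), 859--865.

\bibitem{CLSTZ} Coutinho, Liu, Spier, Tang and Zhang. Work of 2026 proving the Bollob\'as--Nikiforov conjecture, as cited in \cite{ZY}.

\bibitem{CS} G. Coutinho and T. J. Spier. Sums of squares of eigenvalues and the vector chromatic number. arXiv:2308.04475, 2023.

\bibitem{CSZ} G. Coutinho, T. J. Spier and S. Zhang. Conic programming to understand sums of squares of eigenvalues of graphs. arXiv:2411.08184, 2024.

\bibitem{Cryer} C. W. Cryer. The $LU$-factorization of totally positive matrices. \emph{Linear Algebra Appl.} 7 (1973), 83--92.

\bibitem{Galtman} A. Galtman. Spectral characterizations of the Lov\'asz number and the Delsarte number of a graph. \emph{J. Algebraic Combin.} 12 (2000), 131--143.

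\bibitem{GS} K. Guo and S. Spiro. New eigenvalue bound for the fractional chromatic number. arXiv:2211.04499, 2022.

\bibitem{KMS} D. Karger, R. Motwani and M. Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM} 45 (1998), 246--265.

\bibitem{Karlin} S. Karlin. \emph{Total Positivity, Vol.~I}. Stanford University Press, 1968.

\bibitem{LNW} H. Lin, B. Ning and B. Wu. Eigenvalues and triangles in graphs. \emph{Combin. Probab. Comput.} 30 (2021), 258--270.

\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Nik} V. Nikiforov. Some inequalities for the largest eigenvalue of a graph. \emph{Combin. Probab. Comput.} 11 (2002), 179--189.

\bibitem{WEA} P. Wocjan, C. Elphick and D. Anekstein. More tales of Hoffman: bounds for the vector chromatic number of a graph. arXiv:1812.02613, 2018.

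\bibitem{ZY} C. Zhang and X. Yuan. A characterization of equality in the edge-localized Bollob\'as--Nikiforov inequality. arXiv:2610.36912, 2026.

\bibitem{Zhang} S. Zhang. On the first two eigenvalues of regular graphs. \emph{Linear Algebra Appl.} 686 (2024), 102--110.

\end{thebibliography}

\end{document}
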